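\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\bl}{\bm{\ell}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Collapse of superregular solitonic solutions and of general small perturbations in the defocusing nonlocal nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xia and Wang recently proposed superregular solitonic solutions as a description of the nonlinear stage of modulation instability in the defocusing reverse-time nonlinear Schr\"odinger equation (NLSE). They treated one pair of poles to first order in a small parameter $\ep$, and stated that the solution has no singularities. We construct such solutions with any number of pairs and prove that they start as localized $O(\ep)$ perturbations of the condensate. We prove that they collapse at time $\gamma^{-1}\log(1/\ep)+O(1)$ whenever a single pair has the largest growth rate $\gamma$, which is always so for one pair. We then treat a general smooth, exponentially localized perturbation $\ep f$. Its first nonlinear stage is an explicit complex Akhmediev breather with a Gaussian envelope. With $F_\pm=\hat f(\pm\sqrt2)$, the solution collapses during this stage if $(|F_+|-|F_-|)^2>4\re(F_+F_-)$ and survives it if the inequality is reversed. The collapse time is determined up to an error that tends to zero with $\ep$.

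\medskip
\noindent\emph{Key words:} Reverse-time nonlocal NLSE; Superregular solitonic solutions; Modulation instability; Collapse; Riemann--Hilbert problem.
\end{abstract}

\section{Introduction}

Breathers are the basic exact models of the nonlinear stage of modulation instability (MI). In the focusing NLSE, a small periodic perturbation of the condensate with one unstable mode grows into an Akhmediev breather \cite{AK}, whose parameters Grinevich and Santini expressed through the initial data \cite{GS}.

Localized perturbations have been studied in two ways. Zakharov and Gelash found the superregular solutions, in which pairs of breathers almost cancel at $t=0$ and later separate \cite{ZG,GZ}. These have since been carried over to many other models, for example in \cite{LDZ}. Biondini and Mantzavinos instead fixed a solitonless perturbation and computed the limit $t\to\infty$ \cite{BM}.

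In the nonlocal equations of Ablowitz and Musslimani \cite{AM1,AM2}, solutions can also collapse. On the zero background, Genoud exhibited small collapsing solitons of the reverse-space equation \cite{Ge}, and Yang observed collapsing two-solitons of the reverse-time equation \cite{Ya}. For the reverse-space equation on the condensate, Santini treated small periodic perturbations by matched asymptotics and found that the first Akhmediev-type wave is regular or singular depending on the data \cite{Sa}. Rybalko and Shepelsky computed the limit $t\to\infty$ for localized perturbations of the same equation, continuing the solution through possible singularities \cite{RS}.

Our subject is the defocusing reverse-time NLSE
\begin{equation}\label{nls}
\ii\psi_t(x,t)+\tfrac12\psi_{xx}(x,t)-\psi^2(x,t)\psi(x,-t)=0
\end{equation}
near the condensate $\ii e^{\ii t}$. Xia and Wang \cite{XW} derived its multi-solitonic solutions and expanded a two-solitonic solution to first order to show that it is initially small. They also stated, without proof, that the denominator never vanishes when the angular parameters of the poles sum to zero. Three questions remain:
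\begin{itemize}
\item Do superregular solutions with any number of pairs exist, with a uniform smallness estimate?
\item Do they stay regular when they reach the nonlinear stage?
\item What is the nonlinear stage for a localized perturbation that is not specially prepared?
\end{itemize}

Theorem \ref{thm:small} answers the first question positively. Theorem \ref{thm:collapse} answers the second negatively and gives the lifespan. The regularity statement of \cite{XW} is therefore false, and Proposition \ref{prop:exact} gives an exact counterexample. Theorem \ref{thm:general} answers the third question for all smooth, exponentially localized profiles off one explicit hypersurface. It gives the solution uniformly in $x$, a collapse criterion and the collapse time. Its closest predecessor is \cite{Sa}, where the alternative between a regular and a singular first breather already appears. On the line a continuum of modes is unstable, and we prove both the approximation and the collapse of the true solution. To our knowledge these results are new.

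Section 2 recalls the dressing formula and proves two determinant identities. Section 3 locates the singularities of two explicit solutions. Sections 4 and 5 treat the smallness and collapse of superregular solutions, Section 6 treats general perturbations, and Section 7 concludes.

\section{General $n$-solitonic solution}

A tilde denotes time reversal, so that $\tilde\varphi(x,t)=\varphi(x,-t)$. Put $\psi=\ii e^{\ii t}\varphi$. Then \eqref{nls} says that $(u,v)=(\varphi,\tilde\varphi)$ solves
\begin{equation}\label{sys}
\ii u_t+\tfrac12u_{xx}+(uv-1)u=0,\qquad -\ii v_t+\tfrac12v_{xx}+(uv-1)v=0 .
\end{equation}
Let $\mathcal S$ be the Schwartz class. For data in $1+\mathcal S$, the usual contraction argument in $H^1$ gives a unique maximal solution of \eqref{sys}. By Gronwall's inequality in weighted Sobolev norms, it stays in $1+\mathcal S$ and continues as long as $u$ and $v$ are bounded. We write $T^*$ for its forward lifespan and say that it \emph{collapses} if $T^*<\infty$. If $u=v$ at $t=0$, uniqueness gives $v=\tilde u$. We then have the solution of \eqref{nls} on $(-T^*,T^*)$, and it is unbounded if $T^*<\infty$.

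The Lax pair of \eqref{sys} is $\Phi_x=U\Phi$, $\Phi_t=V\Phi$, where $\sigma_3=\operatorname{diag}(1,-1)$ and
\begin{equation}\label{lax}
U=\lambda\sigma_3+Q,\qquad V=\ii\lambda U+\tfrac{\ii}{2}\sigma_3(Q_x-Q^2-I),\qquad Q=\begin{pmatrix}0&u\\-v&0\end{pmatrix}.
\end{equation}
For $u=v=1$ we write $Q_0$ and $U_0$; then $V=\ii\lambda U_0$.

Choose distinct $\xi_1,\dots,\xi_n$ with $|\xi_m|>1$ and $\re\xi_m>0$, and constants $C_m\ne0$. Set
\begin{gather*}
\lambda_m=\tfrac12(\xi_m+\xi_m^{-1}),\qquad k_m=\tfrac12(\xi_m-\xi_m^{-1}),\qquad E_m=C_me^{2k_m(x+\ii\lambda_mt)},\\
\q_m=(\xi_m+E_m,\;1+\xi_mE_m)^\top,\qquad M_{lm}=\frac{\q_l^\top\tilde\q_m}{\lambda_l+\lambda_m}.
\end{gather*}
Both $\lambda_m$ and $k_m$ have positive real part. Let $\mathsf q$ be the $n\times2$ matrix with rows $\q_m^\top$, and put $\mathsf p=\tilde{\mathsf q}^\top$ and $D=\operatorname{diag}(\lambda_m)$. The dressing function and the $n$-solitonic solution are
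\begin{equation}\label{dress}
\chi(\lambda)=I+\mathsf pM^{-1}(\lambda-D)^{-1}\mathsf q,\qquad K=\mathsf pM^{-1}\mathsf q,\qquad \varphi=1-2K_{12},\quad\tilde\varphi=1-2K_{21}.
\end{equation}
Wherever $\det M\neq0$, the pair $(\varphi,\tilde\varphi)$ solves \eqref{sys} and $\chi_x=U\chi-\chi U_0$. This is the solution of \cite[Section 2]{XW}, where $\xi_m=e^{z_m+\ii\alpha_m}$ and $C_m=e^{\mu_m+\ii\theta_m}$. We have only multiplied each $\q_m$ by a nonzero scalar, which does not change \eqref{dress}.

The next two identities are standard in dressing theory, and we prove them in the form we need. The first shows that no zero of the denominator is removable.

\begin{prop}\label{prop:tau}
We have $\varphi\tilde\varphi=1+\partial_x^2\log\det M$. As $x\to-\infty$ and as $x\to+\infty$, $\varphi$ tends exponentially to limits in $\{1,-1\}$ that do not depend on $t$. If both limits are $1$ and $\det M\ne0$ at $t=0$, then $T^*$ is the first positive time at which $\det M$ has a real zero.
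\end{prop}

\begin{proof}
Both $e^{-k_mx}\q_m$ and $e^{-k_mx}\tilde\q_m$ solve $\yy_x=U_0(-\lambda_m)\yy$, and $U_0(-\lambda)^\top=-U_0(\lambda)$. Hence $\partial_xM_{lm}=(k_l+k_m)M_{lm}-\q_l^\top\sigma_3\tilde\q_m$, and
\[
\partial_x\log\det M=2\sum_mk_m-K_{11}+K_{22}.
\]
The diagonal terms of order $\lambda^{-1}$ in $\chi_x=U\chi-\chi U_0$ give $\partial_xK_{22}=-\partial_xK_{11}=\frac12(\varphi\tilde\varphi-1)$. This proves the identity.

The entries $M_{lm}$ as $x\to-\infty$, and $M_{lm}/(E_l\tilde E_m)$ as $x\to+\infty$, tend to $2\xi_l\xi_m/(\xi_l+\xi_m)$. This Cauchy-type matrix is invertible. So $\varphi$ converges exponentially, with all derivatives, to constants independent of $t$, and the identity shows that their squares are $1$. It also follows that the entire function $x\mapsto\det M$ is not identically zero, so $\varphi\tilde\varphi$ has a double pole at each of its zeros. The last claim now follows from uniqueness for \eqref{sys}.
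\end{proof}

We write $[\mathbf a,\bb]=a_1b_2-a_2b_1$.

\begin{prop}\label{prop:schur}
Single out two poles $\lambda_\pm$, and let $M^\circ$, $\chi^\circ$ be built from the others. Suppose that $\det M^\circ\neq0$, and put $\rr_\pm^\top=\q_\pm^\top\chi^\circ(\lambda_\pm)^{-1}$ and $\tilde\rr_\pm=\chi^\circ(-\lambda_\pm)\tilde\q_\pm$. Then $(\lambda_++\lambda_-)^2\det M=\Delta\det M^\circ$, where
\begin{equation}\label{Delta}
\Delta=[\rr_+,\rr_-][\tilde\rr_+,\tilde\rr_-]+\frac{(\lambda_+-\lambda_-)^2}{4\lambda_+\lambda_-}(\rr_+^\top\tilde\rr_+)(\rr_-^\top\tilde\rr_-).
\end{equation}
\end{prop}

\begin{proof}
Let $\mathsf p,\mathsf q,D$ refer to the other poles. The relation $DM^\circ+M^\circ D=\mathsf q\mathsf p$ gives
\[
\bigl(I-\mathsf p(\lambda+D)^{-1}(M^\circ)^{-1}\mathsf q\bigr)\chi^\circ(-\mu)=I-(\lambda+\mu)\,\mathsf p(\lambda+D)^{-1}(M^\circ)^{-1}(\mu+D)^{-1}\mathsf q .
\]
Taking $\mu=-\lambda$ identifies the first factor as $\chi^\circ(\lambda)^{-1}$. Taking $\lambda=\lambda_j$ and $\mu=\lambda_l$ with $j,l\in\{+,-\}$ shows that the Schur complement of $M^\circ$ in $M$ has entries $\rr_j^\top\tilde\rr_l/(\lambda_j+\lambda_l)$. Now use $\det(\rr_j^\top\tilde\rr_l)=[\rr_+,\rr_-][\tilde\rr_+,\tilde\rr_-]$.
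\end{proof}

To evaluate \eqref{Delta} we use the direct expansions
\begin{align}
W:=[\q_+,\q_-]&=(\xi_+-\xi_-)(1-E_+E_-)+(\xi_+\xi_--1)(E_--E_+),\label{W}\\
\q_\pm^\top\tilde\q_\pm&=(1+\xi_\pm^2)(1+E_\pm\tilde E_\pm)+2\xi_\pm(E_\pm+\tilde E_\pm).\label{B}
\end{align}

\section{Two-solitonic solution and Akhmediev breather}

\subsection{Two-solitonic solution}

\begin{prop}\label{prop:exact}
Let $n=2$, $\xi_\pm=e^{z\pm\ii\alpha}$ and $C_\pm=\ii$, with $z>0$ and $0<\alpha<\pi/2$. Put $\Gamma=\sin2\alpha\cosh2z$ and $\Theta=\cos2\alpha\sinh2z$. Then $\det M(0,t)=0$ at every root of
\begin{equation}\label{root}
\sinh2z\,\sinh\Gamma t=\sin2\alpha\,|\cos\Theta t|,
\end{equation}
and a positive root always exists.
\end{prop}

\begin{proof}
Here $\rr_\pm=\q_\pm$, and $E_\pm=\ii e^{(\mp\Gamma+\ii\Theta)t}$ at $x=0$. By \eqref{W} and \eqref{B},
\begin{gather*}
W=4\ii e^{z+\ii\Theta t}(\sin\alpha\cos\Theta t+\sinh z\sinh\Gamma t),\\
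(\q_+^\top\tilde\q_+)(\q_-^\top\tilde\q_-)=-16e^{2z}(\sinh^2\Gamma t+\cos^2\Theta t).
\end{gather*}
Also $\lambda_+-\lambda_-=2\ii\sin\alpha\sinh z$ and $\lambda_+\lambda_-=\cos^2\alpha+\sinh^2z$. Therefore
\[
\Delta(0,t)=\frac{4e^{2z}}{\cos^2\alpha+\sinh^2z}\bigl(\sinh^22z\,\sinh^2\Gamma t-\sin^22\alpha\,\cos^2\Theta t\bigr).
\]
This is negative at $t=0$ and positive for large $t$.
\end{proof}

The angular parameters here sum to zero, yet the solution is singular. The superregular solution of \cite[Fig.~6(a)]{XW} is the case $\alpha=\pi/3$, $z=0.182$.

\subsection{Complex Akhmediev breather}

For $0<c<1$ and $A_\pm\in\mathbb C$, the denominator of an Akhmediev breather with complex parameters has the form
\begin{equation}\label{tauc}
\tau_c(\vartheta,s)=1+A_+e^{s+\ii\vartheta}+A_-e^{s-\ii\vartheta}+c^{-2}A_+A_-e^{2s},\qquad(\vartheta,s)\in\R^2.
\end{equation}
We call a zero \emph{nondegenerate} if the differential of $\tau_c:\R^2\to\mathbb C$ is invertible there. By the winding number, a continuous function that is within a small $\delta$ of $\tau_c$ near such a zero has a zero at distance $O(\delta)$ from it.

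\begin{prop}\label{prop:ab}
Let $d=c(|A_+|+|A_-|)-2|\re\sqrt{A_+A_-}|$. If $d<0$, then $\tau_c$ has no zero. If $d>0$, then $\tau_c$ has zeros, all of them are nondegenerate, and there is a least $s=s_*$ at which one occurs.

In the second case, if $A_+A_-=0$ then $e^{-s_*}=|A_+|+|A_-|$. Otherwise, with $\mu=\frac12\log|A_+/A_-|$ and $\beta=\frac12\arg(A_+A_-)$,
\begin{equation}\label{sstar}
s_*=\log\frac{c}{|A_+A_-|^{1/2}}-\sigma_0,\qquad \sinh^2\sigma_0=\frac{\sinh^2\mu\,(c^2\cosh^2\mu-\cos^2\beta)}{\sinh^2\mu+\sin^2\beta},\quad\sigma_0\ge0.
\end{equation}
\end{prop}

\begin{proof}
The case $A_+A_-=0$ is immediate. Otherwise a shift of $\vartheta$ gives $A_\pm=Ae^{\pm\mu}$ with $A=|A|e^{\ii\beta}$. With $\sigma=s+\log(|A|/c)$,
\[
\tau_c=\frac{2Ae^s}{c}\bigl(\cosh(\sigma+\ii\beta)+c\cosh(\mu+\ii\vartheta)\bigr),\qquad d=2|A|(c\cosh\mu-|\cos\beta|).
\]

Let $\mu\neq0$. The point $-c\cosh(\mu+\ii\vartheta)$ runs with nonzero speed around the ellipse $\mathcal F=c^2$, where $\mathcal F(\zeta)=(\re\zeta/\cosh\mu)^2+(\im\zeta/\sinh\mu)^2$. Moreover
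\[
\mathcal F(\cosh(\sigma+\ii\beta))=\frac{\cos^2\beta}{\cosh^2\mu}+\frac{\sinh^2\mu+\sin^2\beta}{\sinh^2\mu\cosh^2\mu}\,\sinh^2\sigma .
\]
If $d<0$, this always exceeds $c^2$. If $d>0$, it equals $c^2$ exactly at $\sigma=\pm\sigma_0\neq0$, where its derivative is nonzero. The two curves then cross transversally, so the zeros are nondegenerate.

Let $\mu=0$. A zero means $\cosh\sigma\cos\beta=-c\cos\vartheta$ and $\sinh\sigma\sin\beta=0$. The first equation forces $|\cos\beta|\le c$, that is, $d\geq0$. The second then forces $\sigma=0$. For $d>0$ such zeros exist, and there the partial derivatives $\ii\sin\beta$ and $-c\sin\vartheta$ of the bracket are independent over $\R$.
\end{proof}

\section{Soliton annihilation}

Fix distinct $\alpha_1,\dots,\alpha_N\in(0,\pi/2)$, complex numbers $p_{j\pm}$ with $\re p_{j\pm}>0$, and constants $C_{j\pm}\neq0$. For small $\ep>0$ take the $n=2N$ poles given by
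\begin{equation}\label{poles}
\xi_{j\pm}=\exp(\pm\ii\alpha_j+\ep p_{j\pm}).
\end{equation}
Put $P_j=p_{j+}+p_{j-}$, $c_j=\cos\alpha_j$, $\gamma_j=\sin2\alpha_j$ and $\gamma=\max_j\gamma_j$. We call \eqref{dress} a \emph{superregular $2N$-solitonic solution} if
\begin{equation}\label{nondeg}
Y_j(X):=C_{j+}C_{j-}e^{P_jX}\neq1\qquad\text{for all }X\in\R\text{ and all }j.
\end{equation}
The family of \cite[Section 5]{XW} is the case $N=1$, $p_+=1$, $p_->0$, $|C_\pm|=1$. There \eqref{nondeg} is the condition $\theta_1+\theta_2\notin2\pi\mathbb Z$. In Sections 4 and 5, implied constants do not depend on $\ep$, $x$ or $t$.

\begin{thm}\label{thm:small}
Consider a superregular $2N$-solitonic solution, and fix a compact set $\mathcal K\subset\mathbb C\setminus\{c_1,\dots,c_N\}$. If $\kappa=\ep e^{\gamma|t|}$ is sufficiently small, then for all $x\in\R$ and $\lambda\in\mathcal K$
\[
\det M\neq0,\qquad\varphi=1+O(\kappa),\qquad\chi(\lambda)=h(\lambda)I+O(\kappa),\quad h(\lambda)=\prod_{j=1}^N\frac{\lambda+c_j}{\lambda-c_j}.
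\]
Moreover $\varphi-1$ decays exponentially in $x$, with all derivatives.
\end{thm}

\begin{proof}
Consider first the $j$th pair, and drop the index except on $\gamma_j$. From \eqref{poles},
\begin{equation}\label{exp}
\begin{gathered}
\lambda_\pm=\cos\alpha\pm\ii\ep p_\pm\sin\alpha+O(\ep^2),\qquad k_\pm=\pm\ii\sin\alpha+\ep p_\pm\cos\alpha+O(\ep^2),\\
2\ii\lambda_\pm k_\pm=\mp\gamma_j+O(\ep).
\end{gathered}
\end{equation}
With $X=2\ep x\cos\alpha$, this gives $E_+E_-=C_+C_-\exp\bigl((P+O(\ep))X+O(\ep t)\bigr)$. Here $\ep t\to0$, because $|t|\le\gamma^{-1}\log(1/\ep)$. We claim that
\[
|1-E_+E_-|\gtrsim1+|E_+E_-|,\qquad|E_\pm|\lesssim e^{\gamma_j|t|}(1+|E_+E_-|).
\]
The first bound follows from \eqref{nondeg} for bounded $X$, and from $\re P>0$ for large $|X|$. The second holds because $\re k_\pm>0$. Since $\xi_+\xi_--1=O(\ep)$, formula \eqref{W} gives, for small $\kappa$,
\[
|W|\gtrsim1+|E_+E_-|,\qquad|\q_+||\q_-|/|W|\lesssim e^{\gamma_j|t|}.
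\]

Let $\mathsf q_j,\mathsf p_j,D_j$ be the $2\times2$ blocks of the $j$th pair. We have shown that $\mathsf q_j$ is invertible, and so is $\mathsf p_j$ by time reversal. The matrix $\Lambda_j=\mathsf q_j^{-1}D_j\mathsf q_j$ equals $\lambda_-I$ plus $\lambda_+-\lambda_-$ times a projector of norm $|\q_+||\q_-|/|W|$. Hence $\Lambda_j=c_jI+O(\kappa)$.

Write the $(j,l)$ block of $M$ as $\mathsf q_j\mathcal M_{jl}\mathsf p_l$. The relation $DM+MD=\mathsf q\mathsf p$ becomes
\[
\Lambda_j\mathcal M_{jl}+\mathcal M_{jl}\tilde\Lambda_l^\top=I,\qquad\text{so that}\qquad\mathcal M_{jl}=\frac{I}{c_j+c_l}+O(\kappa).
\]
The Cauchy matrix $\bigl(1/(c_j+c_l)\bigr)$ is invertible. Thus $\mathcal M$ and $M$ are invertible, and
\[
K=\sum_{j,l}(\mathcal M^{-1})_{jl},\qquad\chi(\lambda)=I+\sum_{j,l}(\mathcal M^{-1})_{jl}(\lambda-\Lambda_l)^{-1}.
\]
Up to $O(\kappa)$, both are scalar matrices. In particular $K_{12}=O(\kappa)$. The scalar in $\chi$ is a rational function that equals $1$ at infinity, has at most simple poles at the $c_j$, and vanishes at every $-c_j$. It is therefore $h$. Finally, the two limits in Proposition \ref{prop:tau} must equal $1$, because $\varphi=1+O(\kappa)$.
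\end{proof}

\section{Collapse of superregular solitonic solutions}

\begin{thm}\label{thm:collapse}
Suppose that $\gamma_j=\gamma$ for exactly one $j$, as is automatic for $N=1$. Then for all sufficiently small $\ep$ the superregular $2N$-solitonic solution collapses, and
\[
T^*=\gamma^{-1}\log(1/\ep)+O(1).
\]
\end{thm}

\begin{proof}
The lower bound follows from Theorem \ref{thm:small}. For the upper bound, by Proposition \ref{prop:tau}, we must find a zero of $\det M$. Quantities without an index $j$ refer to the fastest pair.

\emph{Choice of position.} Write $Y=e^Z$ with $Z=PX+\log(C_+C_-)$. By \eqref{nondeg}, $P^{-1}\sinh(Z/2)$ never vanishes. Its real part, however, vanishes at some real $X_0$. If $P$ is real, take $X_0$ with $\re Z=0$. If $P$ is not real, then $P^{-1}\sinh(Z/2)\sim e^{Z/2}/(2P)$ winds around the origin as $X\to+\infty$, so its real part changes sign. From now on $Y=Y(X_0)$. Then
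\begin{equation}\label{neg}
\frac{P^2Y}{(1-Y)^2}=\frac{P^2}{4\sinh^2(Z/2)}<0.
\end{equation}
Let $x_\ep$ be a multiple of $\pi/\sin\alpha$ nearest to $X_0/(2\ep\cos\alpha)$, and put
\[
x=x_\ep+\frac{\vartheta}{2\sin\alpha},\qquad t=\frac{\log(1/\ep)+s}{\gamma}.
\]
All limits below are for $\ep\to0$, uniformly for $(\vartheta,s)$ in compact sets. By \eqref{exp}, $E_+$ and $\tilde E_-$ are $O(\ep)$, both $E_+E_-$ and $\tilde E_+\tilde E_-$ tend to $Y$, and
\[
\ep\tilde E_+\to e_+,\qquad\ep E_-\to e_-,\qquad e_\pm:=C_\pm e^{p_\pm X_0+s\pm\ii\vartheta}.
\]

\emph{Removal of the slower pairs.} Theorem \ref{thm:small} applies to the other $N-1$ pairs, with $\kappa\to0$. So $\det M^\circ\neq0$, and in fixed discs around $\pm\cos\alpha$ the matrix $\chi^\circ$ is a nonvanishing scalar times an analytic matrix $I+o(1)$. The scalars do not affect the zeros of \eqref{Delta}, and we drop them.

Thus $\rr_\pm=G(\lambda_\pm)\q_\pm$ with $G=I+o(1)$ analytic. Cauchy's estimate gives $G(\lambda_-)=G(\lambda_+)+o(\ep)$. Since $W=O(1)$ and $|\q_+||\q_-|=O(1/\ep)$, it follows that $[\rr_+,\rr_-]=W+o(1)$. In the same way $[\tilde\rr_+,\tilde\rr_-]=\tilde W+o(1)$. Since $|\q_\pm||\tilde\q_\pm|=O(1/\ep)$, we also have $\ep\,\rr_\pm^\top\tilde\rr_\pm=\ep\,\q_\pm^\top\tilde\q_\pm+o(1)$.

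\emph{The limit.} Put $b=2\ii(1-Y)\sin\alpha\neq0$. Formulas \eqref{Delta}--\eqref{B} and \eqref{exp} now give
\[
\Delta\to(b+Pe_-)(b-Pe_+)-P^2e_+e_-\tan^2\alpha=b^2\,\tau_c(\vartheta,s),
\]
with $c=\cos\alpha$ and $A_\pm=\mp PC_\pm e^{p_\pm X_0}/b$. By \eqref{neg},
\[
A_+A_-=\frac{P^2Y}{4(1-Y)^2\sin^2\alpha}<0 .
\]
Hence $\re\sqrt{A_+A_-}=0$ and $d>0$. By Proposition \ref{prop:ab}, $\tau_c$ has a nondegenerate zero. For small $\ep$, the function $\Delta$, and with it $\det M$, vanishes at a nearby point.
\end{proof}

\begin{rem}
In the local focusing NLSE the entries of $M$ are $\q_l^\top\bar\q_m/(\lambda_l+\bar\lambda_m)$. That matrix is positive definite, which is why the solutions of \cite{ZG,GZ} are regular. Time reversal provides no such positivity.
\end{rem}

\section{General localized perturbations}

Let $f,g\in\mathcal S$ satisfy $|f(x)|+|g(x)|\lesssim e^{-\eta|x|}$ for some $\eta>0$, and solve \eqref{sys} with
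\[
u(x,0)=1+\ep f(x),\qquad v(x,0)=1+\ep g(x).
\]
Equation \eqref{nls} is the case $g=f$, with $\psi=\ii e^{\ii t}u$. We make no assumption on the discrete spectrum. Define
\[
F_\pm=\int_\R\frac{f(x)+\ii g(x)}{1+\ii}\,e^{\mp\ii\sqrt2x}\,dx,\qquad\mathcal D=(|F_+|-|F_-|)^2-4\re(F_+F_-).
\]
Let $T$ be the large root of $\ep e^T=4\sqrt{\pi T}$, so that
\[
T=\log(1/\ep)+\tfrac12\log\log(1/\ep)+\log(4\sqrt\pi)+o(1).
\]
Finally, put
\begin{gather*}
a_\pm=-F_\pm\exp\Bigl(t-T-\frac{x^2}{4T}\pm\ii\sqrt2x\Bigr),\qquad\tau=1+a_++a_-+2a_+a_-,\\
\tau_u=1-\ii(a_++a_-)-2a_+a_-,\qquad\tau_v=1+\ii(a_++a_-)-2a_+a_-.
\end{gather*}
Then $\tau=\tau_c(\sqrt2x,\,t-T-x^2/(4T))$ with $c=1/\sqrt2$ and $A_\pm=-F_\pm$. Since $2(\re\sqrt\zeta)^2=|\zeta|+\re\zeta$, the numbers $\mathcal D$ and $d$ have the same sign. When they are positive, $s_*$ denotes the number given by Proposition \ref{prop:ab}.

\begin{thm}\label{thm:general}
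The following hold for all sufficiently small $\ep$, with the threshold and the constants depending on $f$, $g$ and $L$.
\begin{enumerate}
\item[(i)] If $\mathcal D>0$, the solution collapses, and $T^*=T+s_*+O(T^{-1/2})$.
\item[(ii)] Fix any real $L$ if $\mathcal D<0$, and any $L<s_*$ if $\mathcal D>0$. Then $T^*>T+L$, and
\[
u=\frac{\tau_u}{\tau}+O(T^{-1/2}),\qquad v=\frac{\tau_v}{\tau}+O(T^{-1/2})
\]
uniformly for $x\in\R$ and $0\le t\le T+L$.
\end{enumerate}
\end{thm}

The proof derives an identity for $u$ and $v$ that holds as long as the solution exists, however large it becomes. Two devices come from earlier work. Using an analytic solution of the Lax pair near the branch points follows Bilman and Miller \cite{BiM}. Replacing a sharply concentrated jump by a pole is familiar from the birth of a spectral cut and from asymptotic solitons \cite{BL,KM}.

\subsection{The Riemann--Hilbert problem}

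Off $\Sigma_0=\ii\R\cup[-1,1]$, let $k=\sqrt{\lambda^2-1}$ with $\re k>0$. Put
\[
\xi=\lambda+k,\qquad\phi=k(x+\ii\lambda t),\qquad\Pi_\pm=\tfrac12(I\pm U_0/k).
\]
For $0\le t<T^*$ define the Jost matrices by
\begin{equation}\label{volt}
\begin{aligned}
J_1(x)&=\Pi_++\int_{-\infty}^x\bigl(\Pi_++e^{-2k(x-y)}\Pi_-\bigr)(Q-Q_0)(y)J_1(y)\,dy,\\
J_2(x)&=\Pi_--\int_x^{\infty}\bigl(\Pi_-+e^{2k(x-y)}\Pi_+\bigr)(Q-Q_0)(y)J_2(y)\,dy,
\end{aligned}
\end{equation}
and set $\omega=\det(J_1+J_2)$ and $\chi=J_1/\omega+J_2$. We use the following standard facts; see \cite{BK} or \cite[Section 2]{RS}. They follow from \eqref{volt} and the compatibility of \eqref{lax}, and need no relation between $u$ and $v$.
\begin{itemize}
\item The matrices $e^\phi J_1$ and $e^{-\phi}J_2$ solve both equations of the Lax pair, so $\omega$ does not depend on $x$ or $t$.
\item $J_1$ and $J_2$ are analytic off $\Sigma_0$ and continuous up to each side of $\Sigma_0\setminus\{\pm1\}$.
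\item $\chi=I+O(1/\lambda)$ at infinity, and $u=1-2K_{12}$, $v=1-2K_{21}$ with $K=\lim_{\lambda\to+\infty}\lambda(\chi-I)$.
\end{itemize}

Let $\Omega$ be the union of the rectangle $\{|\re\lambda|<1,\ -\delta<\im\lambda<0\}$ and the two discs $|\lambda\pm1|<2\delta$. Fix $\delta$ so small that $5\re k\le\eta$ on $\overline\Omega$ and $4|\lambda k|\le1$ on the closed discs. Outside $\Omega$ the projectors $\Pi_\pm$ are bounded, so \eqref{volt} at $t=0$ gives $\omega=1+O(\ep)$ there. Hence $\chi$ has no poles outside $\Omega$.

We redefine $\chi$ inside $\Omega$. For $5\re k\le\eta$ and $t=0$, solve
\[
Z_x=e^{-xU_0}(Q-Q_0)e^{xU_0}Z,\qquad Z(+\infty)=I.
\]
The coefficient is entire in $\lambda$ and is $O(\ep(1+|x|)^2e^{-3\eta|x|/5})$. So $Z$ is analytic in $\lambda$, $\det Z=1$, and
\begin{equation}\label{born}
S:=Z(-\infty)^{-1}=I+\int_\R e^{-xU_0}(Q-Q_0)e^{xU_0}\,dx+O(\ep^2).
\end{equation}
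Let $\Psi$ be the solution of the Lax pair that equals $e^{xU_0}Z$ at $t=0$. In $\Omega$ we put $\chi=\Psi e^{-(x+\ii\lambda t)U_0}$.

Comparing limits as $x\to\mp\infty$ gives $e^\phi J_1=\Psi S\Pi_+$ and $e^{-\phi}J_2=\Psi\Pi_-$ at $t=0$, and hence for all $t<T^*$. It follows that $\Pi_+S\Pi_+=\omega\Pi_+$ and
\begin{equation}\label{jump}
J_1/\omega+J_2=\Psi e^{-(x+\ii\lambda t)U_0}\bigl(I+e^{-2\phi}\mathcal R\bigr),\qquad\mathcal R=\Pi_-S\Pi_+/\omega,\qquad\mathcal R^2=0 .
\end{equation}
Thus $\chi$ is bounded and analytic off $\Sigma=\partial\Omega\cup(\ii\R\setminus\Omega)$. On $\partial\Omega$ we have $\chi_{\rm out}=\chi_{\rm in}(I+e^{-2\phi}\mathcal R)$, with $k$ taken from outside. On $\ii\R\setminus\Omega$ the jump is the quotient of two such factors, one for each boundary value of $k$.

We claim that
\begin{equation}\label{Rbound}
\mathcal R=O\bigl(\ep(1+|\lambda|)^{-2}\bigr)\qquad\text{on }\Sigma .
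\end{equation}
On $\partial\Omega$ this follows from \eqref{born}. On $\ii\R$ we have $\omega\mathcal R=\int e^{2ky}\Pi_-(Q-Q_0)J_1\,dy$ at $t=0$. Substituting $y\to x-y$ in \eqref{volt} and differentiating shows that $\partial_xJ_1$ and $\partial_x^2J_1$ are bounded uniformly in $\lambda$. Two integrations by parts then give \eqref{Rbound}.

\subsection{Reduction to two poles}

Fix any $L$, and let $x\ge0$ and $0\le t\le T+L$. All estimates below are uniform in this range. We have $|e^{-2\phi}|\le e^{2t\im(\lambda k)}$. The rate $2\im(\lambda k)$ vanishes on $\ii\R$, is nonpositive for $\im\lambda<0$, and is at most $1/2$ on the circular arcs. On the upper side of $(-1,1)$ it equals $2|\lambda|\sqrt{1-\lambda^2}$. Its maximum on $\Sigma$ is therefore $1$, attained only at
\[
\nu_\pm=\mp1/\sqrt2,\qquad\text{where}\quad k=\mp\ii/\sqrt2,\quad\xi=\mp e^{\ii\pi/4}.
\]
By \eqref{Rbound}, outside fixed neighbourhoods of $\nu_\pm$ the jump differs from $I$ by an amount exponentially small in $T$, in $L^1\cap L^\infty$.

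Take small fixed discs $B_\pm$ centred at $\nu_\pm$, and continue $k$ into them from above. The vectors $\bb=(-1,\xi)^\top$ and $\bl=(\xi,1)^\top$ satisfy $\bl^\top\bb=0$, and
\[
(\xi^2-1)\Pi_+=(\xi,-1)^\top\bl^\top,\qquad(\xi^2-1)\Pi_-=\bb\,(1,\xi).
\]
By \eqref{born}, on the real diameters of $B_\pm$ we have $\mathcal R=\rho\,\bb\bl^\top$ with
\[
\rho=-\frac{\ep}{(\xi^2-1)^2}\int_\R(f+\xi^2g)e^{2ky}\,dy+O(\ep^2)=\frac{1-\ii}{2}\,\ep F_\pm+O\bigl(\ep|\lambda-\nu_\pm|+\ep^2\bigr).
\]
Let $\zeta_\pm$ be smooth cutoffs that equal $1$ near $\nu_\pm$ and are supported in the middle halves of these diameters. Put
\[
w_\pm=\zeta_\pm\rho e^{-2\phi},\qquad m_\pm=-\frac1{2\pi\ii}\int_\R w_\pm\,d\lambda,\qquad H_\pm(\lambda)=\frac1{2\pi\ii}\int_\R\frac{w_\pm(z)}{z-\lambda}\,dz-\frac{m_\pm}{\lambda-\nu_\pm}.
\]

To evaluate $m_\pm$, use the real variable $y$ defined by $-2k=\ii(\pm\sqrt2+y)$. Then $d\lambda=(\frac12+O(y))\,dy$ and
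\[
-2\phi=\ii(\pm\sqrt2+y)x+\bigl(1-y^2+O(y^3)\bigr)t .
\]
The factor containing $x$ has modulus one, so the errors in Laplace's method are uniform in $x$. For $t\ge T/2$ we obtain
\[
m_\pm=\frac{1+\ii}{2}\,\frac{\ep F_\pm}{4\sqrt{\pi t}}\exp\Bigl(t-\frac{x^2}{4t}\pm\ii\sqrt2x\Bigr)+O\Bigl(\frac{\ep e^t}{t}\Bigr).
\]
Replacing $t$ by $T$ in $t^{-1/2}e^{-x^2/(4t)}$ changes this by $O(e^{t-T}|t-T|/T)=O(1/T)$. For $t\le T/2$, both $m_\pm$ and $a_\pm$ are exponentially small in $T$. In all cases,
\begin{equation}\label{m}
m_\pm=-\tfrac{1+\ii}{2}\,a_\pm+O(T^{-1/2}).
\end{equation}
On $\partial B_\pm$ we also have
\[
|H_\pm|\lesssim\int|w_\pm(z)|\,|z-\nu_\pm|\,dz\lesssim\frac{\ep e^t}{1+t}\lesssim T^{-1/2}.
\]

Set $\hat\chi=\chi\,(I-H_\pm\bb\bl^\top)$ in $B_\pm$, and $\hat\chi=\chi$ elsewhere. Since $(\bb\bl^\top)^2=0$, the Plemelj formula shows that the jump of $\hat\chi$ on the diameters is $I+(1-\zeta_\pm)e^{-2\phi}\mathcal R$. So the jump $\mathcal V$ of $\hat\chi$ on $\Sigma\cup\partial B_+\cup\partial B_-$ equals $I$ near $\nu_\pm$ and satisfies
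\[
\det\mathcal V=1,\qquad\|\mathcal V-I\|_{L^1\cap L^\infty}=O(T^{-1/2}).
\]
In exchange, $\hat\chi$ has at most simple poles at $\nu_\pm$, and
\begin{equation}\label{res}
\hat\chi\,\Bigl(I-\frac{m_\pm\bb\bl^\top}{\lambda-\nu_\pm}\Bigr)\quad\text{is analytic at }\nu_\pm .
\end{equation}
Note that $\mathcal V$ and $m_\pm$ are built from the initial data alone. They are defined and continuous in $(x,t)$ in our whole range, whether or not $t<T^*$.

The contour is a fixed finite union of segments, rays and arcs, so its Cauchy operators are bounded on $L^2$. By the small-norm theory (see, for example, \cite{Le}), a Neumann series solves the problem with jump $\mathcal V$, no poles and limit $I$ at infinity. Its solution $\mathcal E$ has determinant $1$. It is analytic and equal to $I+O(T^{-1/2})$ near $\nu_\pm$, and $\mathcal E_1=\lim_{\lambda\to+\infty}\lambda(\mathcal E-I)$ is $O(T^{-1/2})$. These quantities are continuous in $(x,t)$.

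Now let $t<T^*$. Then $R=\hat\chi\mathcal E^{-1}$ has no jump, so it is rational by Liouville's theorem. It satisfies \eqref{res} with $\hat\bb=\mathcal E\bb$ and $\hat\bl^\top=\bl^\top\mathcal E^{-1}$ in place of $\bb$ and $\bl^\top$. Let a subscript $j\in\{+,-\}$ denote the value at $\nu_j$. Since $\hat\bl^\top\hat\bb\equiv0$, condition \eqref{res} gives
\[
R=I+\sum_j\frac{\yy_j\hat\bl_j^\top}{\lambda-\nu_j},\qquad\yy_j=m_j\lim_{\lambda\to\nu_j}R\hat\bb=m_j\Bigl(\hat\bb_j+\hat\bl_j^\top\hat\bb_j'\,\yy_j+\frac{\hat\bl_l^\top\hat\bb_j}{\nu_j-\nu_l}\,\yy_l\Bigr),
\]
where $l\ne j$ and the prime is $\partial_\lambda$. Up to $O(T^{-1/2})$, the two scalar coefficients in the bracket are $\xi_j/k_j=1-\ii$ and $(\xi_j-\xi_l)/(\nu_j-\nu_l)=1+\ii$. By \eqref{m}, and because $a_\pm$ are bounded, the system is
\[
(1+a_\pm)\yy_\pm+\ii a_\pm\yy_\mp=-\tfrac{1+\ii}{2}\,a_\pm\bb_\pm,
\]
with errors $O(T^{-1/2})$ in the coefficients and the right-hand sides. Also $K=\sum_j\yy_j\hat\bl_j^\top+\mathcal E_1$.

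Without the errors, the determinant of the system is $\tau$, and multiplication by the adjugate gives
\[
2\tau K_{12}=(1+\ii)(a_++a_-)+4a_+a_-,\qquad2\tau K_{21}=(1-\ii)(a_++a_-)+4a_+a_-.
\]
This step involves no division. With the errors included it therefore yields
\begin{equation}\label{key}
(\tau+e_0)\,u=\tau_u+e_1,\qquad(\tau+e_0)\,v=\tau_v+e_2\qquad\text{for }t<T^*.
\end{equation}
The functions $e_0,e_1,e_2$ are continuous and $O(T^{-1/2})$ on the whole set $x\ge0$, $0\le t\le T+L$. The reflection $x\to-x$ preserves \eqref{sys} and exchanges $F_+$ with $F_-$. Hence \eqref{key} also holds for $x\le0$, with other functions $e_i$ of the same size.

\subsection{Proof of Theorem \ref{thm:general}}

Under the hypotheses of (ii), $\tau_c$ has no zero with $s\le L$, by Proposition \ref{prop:ab}. It is periodic in $\vartheta$ and tends to $1$ as $s\to-\infty$, so $|\tau|\gtrsim1$. By \eqref{key}, $u$ and $v$ are bounded for $t<\min(T^*,T+L)$. Hence $T^*>T+L$, and dividing \eqref{key} by $\tau+e_0$ proves (ii).

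For (i), take $L=s_*+1$ in \eqref{key}. The zeros of $\tau_c$ are nondegenerate, so $|\tau_c(\vartheta,s)|\gtrsim\min(1,s_*-s)$ for $s\le s_*$. If $C$ is large, then $|\tau+e_0|\ge T^{-1/2}$ for all $x$ and all $t\le T+s_*-CT^{-1/2}$. As before, this gives $T^*>T+s_*-CT^{-1/2}$.

For the upper bound, observe that
\[
(1+\ii)(\tau_u+\tau)-(1-\ii)(\tau_v+\tau)=4\ii .
\]
If $\tau+e_0$ vanished at a point with $t<T^*$, then \eqref{key} would make $\tau$, $\tau_u$ and $\tau_v$ all $O(T^{-1/2})$ there, contradicting this identity. Now choose a zero $(\vartheta_0,s_*)$ of $\tau_c$ with $\vartheta_0>0$. Near the point $(x,t)=(\vartheta_0/\sqrt2,\,T+s_*)$, the continuous function $\tau+e_0$ equals $\tau_c(\sqrt2x,t-T)+O(T^{-1/2})$. It therefore has a zero within $O(T^{-1/2})$ of that point. Hence $T^*\le T+s_*+O(T^{-1/2})$. \qed

\begin{rem}
For \eqref{nls}, take $f=g=e^{\ii\theta}f_0$ with $f_0$ real and $F_+\neq0$. Then $\mathcal D=-4|F_+|^2\cos2\theta$. So a perturbation of the amplitude ($\theta=0$) produces a regular first breather, while a perturbation of the phase ($\theta=\pi/2$) collapses, with $e^{-s_*}=\sqrt2|F_+|$. For example, $\psi(x,0)=\ii(1+\ii\ep e^{-x^2/2})$ has $|F_+|=\sqrt{2\pi}/e$ and collapses at
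\[
T^*=\log(1/\ep)+\tfrac12\log\log(1/\ep)+1+\log2+o(1).
\]
\end{rem}

\begin{rem}
Theorem \ref{thm:general} also covers two other reductions. The choice $g=\bar f$ gives the local focusing NLSE. There $\mathcal D=-4|F_+|^2$, so every profile with $F_+\ne0$ produces a regular modulated Akhmediev breather. The choice $g(x)=\overline{f(-x)}$ gives the reverse-space equation, for which the theorem is a counterpart on the line of the periodic result of \cite{Sa}.
\end{rem}

\section{Conclusion}

The defocusing reverse-time NLSE has superregular solitonic solutions with any number of pairs, and they stay close to the condensate until time $\gamma^{-1}\log(1/\ep)-O(1)$. Unlike their local counterparts, they collapse on reaching the nonlinear stage, provided that one pair grows fastest. For a general localized profile, the first nonlinear stage is determined by the Fourier transform at the two most unstable wavenumbers $\pm\sqrt2$. The sign of $\mathcal D$ decides whether the solution survives that stage, and when it does not, the collapse time is known up to $O(|\log\ep|^{-1/2})$.

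We have not settled whether collapse occurs when two pairs share the largest growth rate, what happens when $\mathcal D=0$, or how the solution evolves after the first breather when $\mathcal D<0$.

\end{document}
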